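\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\BE}{\mathsf{E}}
\newcommand{\BP}{\mathsf{P}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\title{Connectivity, Knowledge and Welfare over Long Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Manso and Pourbabaee show that in a large two-period social bandit economy, per-capita surplus never falls with connectivity and, for intermediate priors, is eventually constant. We settle both claims for every horizon, finite or infinite, when contacts are redrawn each period. The plateau always survives: we find its level, show that no equilibrium exceeds it, locate exactly where it is first attained, and prove uniqueness of equilibrium at high connectivity. Monotonicity is guaranteed only with two periods. With four or more, an arbitrarily small proportional increase in connectivity can destroy all but an arbitrarily small fraction of the surplus, whichever equilibria are played.
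\end{abstract}

\tableofcontents

\section{Introduction}

A discovery rarely reaches everyone at once. Those who see it imitate it, others see the imitators, and the news travels on. In the later rounds, much of what people learn comes from the choices of others. A choice is informative, however, only if it distinguishes those who know something from those who are merely trying.

\citet{MP}, henceforth MP, study the first round of this process. Their agents choose between a safe and a risky arm, observe the payoffs of random contacts, and choose once more. MP's main welfare theorem concerns large Erd\H{o}s-R\'enyi economies with average degree $\lambda$. It says that per-capita equilibrium surplus is weakly increasing in $\lambda$ at every prior, and eventually flat at intermediate priors. They leave longer horizons open. They expect the non-monotonicity found in their finite economies to persist there, although with two periods it is an integer effect that vanishes in large populations.

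We repeat their stage game for $T\le\infty$ periods, with new contacts in each period. As in MP, agents see successes, failures and safe choices. Beliefs therefore become heterogeneous, and the meaning of an observed failure is determined in equilibrium. For $T=2$ the model is the large-population economy of MP.

\paragraph{Main results.} The two halves of MP's theorem have opposite fates.
\begin{enumerate}[label=(\roman*)]
\item \emph{The plateau exists at every horizon and is a sharp ceiling.} At an intermediate prior, no equilibrium under any contact distribution yields more than an explicit level $S$. We give a necessary and sufficient condition for $S$ to be attained (Theorem~\ref{thm:ceiling}).
\item \emph{High connectivity selects a unique equilibrium.} In it, uninformed agents explore only in the first period, and surplus equals $S$ (Theorems~\ref{thm:onetrial} and~\ref{thm:unique}). The exploration probability falls with connectivity, generically like $\lambda^{-m}$ for an explicit integer $m$ (Proposition~\ref{prop:rate}).
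\item \emph{Connectivity can destroy almost all surplus.} For every $T\ge4$, every discount rate and every $\ve>0$, there are economies in which raising $\lambda$ by a factor below $1+\ve$ leaves less than a fraction $\ve$ of the surplus, under every equilibrium selection (Theorem~\ref{thm:collapse}).
\item \emph{Monotonicity is special to two periods.} The best equilibrium surplus is weakly increasing in $\lambda$ for all parameters if and only if $T=2$ (Corollary~\ref{cor:iff}). For $T=3$ and $T=\infty$ we exhibit failures at intermediate priors, where the plateau is eventually reached (Theorem~\ref{thm:intermediate}).
\end{enumerate}

Section~\ref{sec:model} sets up the economy, Section~\ref{sec:equil} studies equilibria, and Section~\ref{sec:surplus} studies surplus. Section~\ref{sec:conclusion} discusses what remains open. Proofs are in the appendix.

\paragraph{Related Literature.} Free-riding in bandit games goes back to \citet{BH} and \citet{KRC}, and \citet{Wug} studies it on networks. The stage game and the comparison of contact distributions through their generating functions are due to MP.

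The closest long-horizon analysis is \citet{BM}. They work in continuous time on a fixed network, and their agents observe only neighbors' successes. Welfare is single-peaked in density and attains a second-best benchmark at intermediate densities. Our ceiling is a discrete-time counterpart of that benchmark, and the idea of bounding an agent's value through her incentive to experiment appears in their paper. Here actions and failures are also observed. This creates a channel absent from their model, through which surplus can collapse in sparse networks and later recover to its maximum. \citet{FI} find a saturation effect in a model of adoption with public news: more opportunities for social learning need not raise welfare and may be harmful.

Learning from random samples of a large population is studied by \citet{BF} and \citet{Wol}. It is well known that equilibrium actions may transmit private information poorly; see \citet{Viv}, \citet{AW} and \citet{HST}. Our negative results rest on a switch between good and poor transmission that is triggered by connectivity itself.

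\section{Long-Horizon Economy}\label{sec:model}

\subsection{Actions, Contacts and Equilibrium}

A unit mass of agents acts in periods $0\le t<T$, where $2\le T\le\infty$. The state is good ($\theta=1$) with probability $\pi\in(0,1)$ and bad ($\theta=0$) otherwise. In each period an agent plays safe ($a_t=0$) and earns $0$, or explores ($a_t=1$). Exploration is a success, paying $1$, with probability $\theta\beta$. Otherwise it is a failure, paying $-\alpha$. Trials are independent given $\theta$, and $\alpha,\beta\in(0,1)$. Period $t$ has weight $\rho^t$, where $\rho>0$, and $\rho<1$ if $T=\infty$. Put
\[
b=1-\beta,\qquad g=\beta-\alpha b,\qquad r=\frac{\alpha(1-\pi)}{g\pi},\qquad D=\sum_{1\le t<T}\rho^t,\qquad \kappa=\frac{r-1}{\beta},
\]
and assume $g>0$. MP's model has $T=2$ and $\rho=\delta/(1-\delta)$ with $\delta\in(0,1)$.

At the end of each period, an agent sees that period's payoffs of $M$ anonymous, randomly drawn agents. The number $M$ is independent across periods and has generating function $\varphi(z)=\BE[z^M]$, with $\BP(M=0)<1$. In the \emph{Erd\H{o}s-R\'enyi economy}, $M$ is Poisson with mean $\lambda>0$.

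Write $\BP_\theta$ and $\BE_\theta$ for probability and expectation in state $\theta$. A possibly mixed strategy, used by the population, recursively generates a \emph{path}
\[
x_t=\BP_0(a_t=1),\qquad y_t=\BP_1(a_t=1).
\]
Period-$t$ contacts explore independently, with probability $x_t$ in the bad state and $y_t$ in the good state.

\begin{definition}
An \emph{equilibrium} is a strategy that is optimal given the path it generates. Its per-capita surplus, in units of $\pi g$, is
\[
u=\sum_{0\le t<T}\rho^t(y_t-rx_t).
\]
In the Erd\H{o}s-R\'enyi economy, $\bar u(\lambda)$ denotes the largest equilibrium surplus.
\end{definition}

This economy is the limit of finite ones. In the \emph{$n$-agent game}, an independent graph $G(n,\lambda/n)$ is drawn in each period, and agents see their neighbors' current payoffs but not their names.

\begin{proposition}[Large-$n$ limit]\label{prop:limit}
The Erd\H{o}s-R\'enyi economy has an equilibrium, and $\bar u(\lambda)$ is attained. Along any sequence of Nash equilibria of the $n$-agent games, symmetric or not, every limit point of expected per-capita surplus as $n\to\infty$ is an equilibrium surplus of the Erd\H{o}s-R\'enyi economy.
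\end{proposition}

Call the prior \emph{intermediate} if $0<\kappa<D$, that is, if
\[
\underline\pi:=\frac{\alpha}{\alpha+g(1+\beta D)}<\pi<\tau:=\frac{\alpha}{\alpha+g}.
\]
At such priors a myopic agent would not explore, but an isolated forward-looking agent would. For $T=2$, Proposition~8 of MP states that $\bar u$ is weakly increasing in $\lambda$ at every prior, and constant for large $\lambda$ at intermediate priors.

\subsection{Incentives to Explore}

Let $\Lambda_t$ be the likelihood ratio, good state to bad, of an agent's history at the start of period $t$. She is \emph{informed} if $\Lambda_t=\infty$, in which case she explores forever. Each of her own failures multiplies the ratio by $b$. Each failure and each safe choice that she observes in period $t$ multiply it by, respectively,
\begin{equation}\label{eq:LR}
f_t=\frac{by_t}{x_t}\qquad\text{and}\qquad \ell_t=\frac{1-y_t}{1-x_t}.
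\end{equation}
An observed failure can thus be good news. It is conclusive if $x_t=0$.

Fix a period $t$, and let $\gamma$ be a plan for the later periods. It may depend on social observations from period $t$ on and on own outcomes after $t$. Its discounted errors in the two states are
\[
R(\gamma)=\sum_{s>t}\rho^{s-t}\,\BP_1^\gamma(a_s=0),\qquad
L(\gamma)=\sum_{s>t}\rho^{s-t}\,\BP_0^\gamma(a_s=1).
\]

\begin{lemma}\label{lem:IC}
Consider an agent with likelihood ratio $\Lambda<\infty$.
\begin{enumerate}[label=(\roman*)]
\item If it is optimal to explore and to follow $\gamma$ after a failure, then $\Lambda(1+\beta R(\gamma))\ge r$.
\item If it is optimal to play safe and then follow $\gamma$, then $\Lambda(1+\beta R(\gamma))\le r$.
\item She explores if $\Lambda>r$, and plays safe if $\Lambda<r/(1+\beta D)$.
\end{enumerate}
\end{lemma}

Let $h_t=\BP_1(\Lambda_t=\infty)$. In equilibrium, a change of measure and part~(iii) give
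\begin{equation}\label{eq:change}
1-y_t=\BE_0[\Lambda_t;a_t=0],\qquad
y_t=h_t+\BE_0[\Lambda_t;a_t=1]\ge h_t+\frac{r\,x_t}{1+\beta D}.
\end{equation}

\section{Equilibria in the Long-Horizon Economy}\label{sec:equil}

\subsection{One-Trial Equilibria}

The \emph{passive} plan explores only when informed. The \emph{one-trial strategy} with parameter $\mu$ explores with probability $\mu$ in period $0$ and is passive afterwards. If the population uses it, anyone seen exploring after period $0$ reveals the good state.

Let $z_t(\mu)$ be the good-state probability of receiving no conclusive news from others before period $t$. Then $y_t=1-(1-\beta\mu)z_t$ for $t\ge1$, and
\begin{equation}\label{eq:z}
z_0=1,\qquad z_{t+1}=z_t\,\varphi\big((1-\beta\mu)z_t\big).
\end{equation}
Define
\[
Z(\mu)=\sum_{1\le t<T}\rho^tz_t(\mu),\qquad
\bar\pi=\frac{\alpha}{\alpha+g(1+\beta Z(1))}.
\]
Note that $\pi\le\bar\pi$ is equivalent to $Z(1)\le\kappa$.

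\begin{theorem}[One-trial equilibrium]\label{thm:onetrial}
For $\pi\in(\underline\pi,\bar\pi]$, the equation $Z(\mu)=\kappa$ has a unique root $\mu^e\in(0,1]$, and the one-trial strategy with parameter $\mu^e$ is an equilibrium. Moreover:
\begin{enumerate}[label=(\roman*)]
\item A first-order stochastic increase in $M$ weakly raises $\bar\pi$ and weakly lowers $\mu^e$. A mean-preserving spread has the opposite effects.
\item The cutoff $\bar\pi$ is decreasing in $\rho$ and in $T$.
\item In the Erd\H{o}s-R\'enyi economy, $\bar\pi$ rises continuously and strictly from $\underline\pi$ to $\tau$ as $\lambda$ goes from $0$ to $\infty$, and $\mu^e$ is strictly decreasing in $\lambda$.
\end{enumerate}
\end{theorem}

For $T=2$, $\bar\pi$ is the cutoff in Theorem~1 of MP.

\subsection{Uniqueness and the Share of Explorers}

With more than two periods, late exploration by the uninformed can make actions less revealing, which in turn makes exploration more attractive. Uniqueness therefore does not follow from strategic substitutability. High connectivity nevertheless restores it.

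\begin{theorem}[Uniqueness]\label{thm:unique}
Fix $T,\rho,\alpha,\beta$ and an intermediate prior. There is $\ve>0$ such that, for every contact distribution with $\BE[(1-\beta)^M]\le\ve$, we have $\pi<\bar\pi$ and every equilibrium agrees on path with the one in Theorem~\ref{thm:onetrial}.
\end{theorem}

\begin{proposition}[Rate of crowding out]\label{prop:rate}
Suppose that $\kappa=\sum_{t=1}^{m-1}\rho^t+\zeta\rho^m$, with $1\le m<T$ and $\zeta\in(0,1)$. In the Erd\H{o}s-R\'enyi economy,
\[
\mu^e\sim\frac{\log(1/\zeta)}{\beta\lambda^m}\qquad\text{as }\lambda\to\infty.
\]
\end{proposition}

This covers all but countably many intermediate priors. MP's rate $1/\lambda$ is the case $m=1$. However fast news travels, exploration shrinks enough that almost nobody is informed before period $m$.

\section{Social Surplus}\label{sec:surplus}

\subsection{The Ceiling and the Plateau}

\begin{theorem}[Sharp ceiling]\label{thm:ceiling}
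Fix any horizon, any contact distribution and an intermediate prior. Every equilibrium has surplus at most
\[
S:=D-\kappa.
\]
Some equilibrium attains $S$ if and only if $\pi\le\bar\pi$, and in that case the equilibrium of Theorem~\ref{thm:onetrial} does.
\end{theorem}

Someone must be willing to explore first. She is willing only if she would otherwise forgo at least $\kappa$ in the good state, and this caps what society can gain. The next result combines Theorems~\ref{thm:onetrial}--\ref{thm:ceiling} with Proposition~\ref{prop:limit}.

\begin{corollary}[Eventual flatness at every horizon]\label{cor:flat}
In the Erd\H{o}s-R\'enyi economy with an intermediate prior, let $\lambda(\pi)$ be the connectivity at which $\bar\pi=\pi$. Then $\bar u(\lambda)<S$ for $\lambda<\lambda(\pi)$, and $\bar u(\lambda)=S$ for $\lambda\ge\lambda(\pi)$. For every sufficiently large $\lambda$, expected per-capita surplus converges to $S$ along every sequence of Nash equilibria of the $n$-agent games.
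\end{corollary}

For $T=2$, multiplying $S$ by $(1-\delta)\pi g$ gives MP's plateau.

\subsection{The Failure of Monotonicity}

We now show that the approach to the plateau need not be monotone, and that the same is true at optimistic priors. The rest of this section concerns the Erd\H{o}s-R\'enyi economy.

\begin{theorem}[Collapse in all equilibria]\label{thm:collapse}
Fix $4\le T\le\infty$, any admissible $\rho$, any $\pi\in(0,1)$ and any $\ve>0$. There are $\alpha,\beta$ and $\lambda<\lambda'<(1+\ve)\lambda$ such that
\[
u'<\ve u
\]
for every equilibrium surplus $u$ at $\lambda$ and every equilibrium surplus $u'$ at $\lambda'$.
\end{theorem}

In the construction, successes are rare and $\pi$ is slightly above $\tau$, so that about $k$ failures make an agent stop. When $\lambda$ is somewhat below $k$, nearly all uninformed agents stop together in period $2$. From then on exploration is almost conclusive evidence of a success, and $y_t-x_t$ grows by a factor of order $k$ per period. When $\lambda'$ is close to $k$, some uninformed agents stop in period $1$ and others do not. They then split evenly between the arms for many periods, and their choices mask those of the informed. The growth factor drops to order at most $\sqrt k$.

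The loss can also be large in absolute terms. For $T=\infty$, the proof gives a limiting loss of at least a fraction $\rho^{N+2}-\rho^{2N-1}$ of the full-information surplus, for any integer $N\ge4$. This approaches one quarter when $\rho^N=1/2$ and $N$ is large.

\begin{theorem}[Intermediate priors]\label{thm:intermediate}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $T=3$ and $\rho=9/4$. There are $\alpha,\beta$, an intermediate prior, and $\lambda<\lambda'$ in $(0.9,0.92)$ with $\bar u(\lambda')<\bar u(\lambda)$.
\item Let $T=\infty$ and $\rho=3/4$. For every $\ve>0$ there are $\alpha,\beta$ and an intermediate prior with $\bar u(1/2)<\ve\,\bar u(1/3)$.
\end{enumerate}
\end{theorem}

By Corollary~\ref{cor:flat}, in both examples $\bar u$ falls and later rises to its global maximum. It is therefore not even single-peaked. Theorem~\ref{thm:collapse}, Theorem~\ref{thm:intermediate}(i) and MP's two-period result together cover every horizon.

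\begin{corollary}\label{cor:iff}
The best equilibrium surplus $\bar u$ is weakly increasing in $\lambda$ for all admissible $(\alpha,\beta,\pi,\rho)$ if and only if $T=2$.
\end{corollary}

\section{Conclusion and Additional Discussion}\label{sec:conclusion}

The plateau found by MP reflects the incentives of the first explorers, and so it holds at every horizon. Their monotonicity result relies on there being no time to learn from the choices of better-informed agents. Once there is time, welfare can fall with connectivity even in an infinite population. This confirms the non-monotonicity they anticipated, through a mechanism unrelated to integer effects.

Three questions are not settled here. First, we redraw contacts each period. On a permanent graph an agent learns her degree and can influence the neighbors who later inform her, and our proofs do not cover that case. Second, the uniqueness threshold in Theorem~\ref{thm:unique} is not explicit. Third, for $4\le T<\infty$ our examples of non-monotonicity have $\pi>\tau$; we give intermediate-prior examples only for $T=3$ and $T=\infty$.

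\appendix
\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\section{Proof of Results in Section~\ref{sec:model}}

\subsection{Proof of Proposition~\ref{prop:limit}}

There are countably many histories, so the set $\Sigma$ of pure strategies is compact and metrizable in the product topology. Identify a mixed strategy with a probability measure $m$ on $\Sigma$. Let $U(\sigma,m)$ be the payoff of $\sigma\in\Sigma$ against the path generated by $m$.

By induction on $t$, the period-$t$ path and action probabilities are continuous in $(\sigma,m)$. Indeed, they are sums over histories, and histories with very many contacts contribute uniformly little. Since the weights are summable, $U$ is continuous. Hence the set of equilibria is compact and surplus is continuous on it.

Payoffs in the $n$-agent game are likewise continuous on $\Sigma^n$. A game with finitely many players, compact metric strategy spaces and continuous payoffs has a mixed Nash equilibrium \citep{Gli}. Take any such equilibrium, and let $m_n$ be the average of the $n$ mixed strategies.

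An agent's action in period $t$ depends on her neighbors in each period $s<t$, on their neighbors before period $s$, and so on. Reveal these agents one at a time. For fixed $t$, their expected number is at most $(1+\lambda)^t$. With probability $1-o(1)$, this process can therefore be coupled with one in which every neighborhood consists of a Poisson$(\lambda)$ number of independent uniform labels, and no label repeats. The error does not depend on the strategies, and the strategy of a uniform label has law $m_n$. So each agent's payoff from each $\sigma$ is $U(\sigma,m_n)+o(1)$, uniformly.

Averaging the Nash inequalities shows that per-capita surplus equals $\int U(\sigma,m_n)\,m_n(d\sigma)+o(1)$ and is at least $\max_\sigma U(\sigma,m_n)-o(1)$. Every limit point of $(m_n)$ is thus an equilibrium, with the limiting surplus.\qed

\subsection{Proof of Lemma~\ref{lem:IC}}

An agent's action does not affect what she observes about others. Up to a common positive factor, her expected losses relative to full information are
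\begin{equation}\label{eq:loss}
\begin{aligned}
&\Lambda+\Lambda R(\gamma)+rL(\gamma)&&\text{from playing safe and then following }\gamma,\\
&r+b\Lambda R(\gamma)+rL(\gamma)&&\text{from exploring and following }\gamma\text{ after a failure}.
\end{aligned}
\end{equation}
The first exceeds the second by $\Lambda(1+\beta R(\gamma))-r$. This proves (i) and (ii). Part (iii) follows from $0\le R(\gamma)\le D$.\qed

\section{Proof of Results in Section~\ref{sec:equil}}

\subsection{Proof of Theorem~\ref{thm:onetrial}}

The right side of the recursion~\eqref{eq:z} increases in $z_t$ and $\varphi$ and decreases in $\mu$. By induction, every $z_t$ is weakly increasing in $\varphi$ and weakly decreasing in $\mu$. Also, $z_1=\varphi(1-\beta\mu)$ is strictly decreasing in $\mu$. So $Z$ is continuous and strictly decreasing, with $Z(0)=D>\kappa\ge Z(1)$. This gives $\mu^e$.

On the resulting path, every uninformed agent has $\Lambda\le1$, whatever her own past actions. The ratios $z_{t+1}/z_t=\varphi((1-\beta\mu^e)z_t)$ decrease in $t$, so $z_{t+j}/z_t\le z_j$. Hence, in any period $t$, the passive plan has
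\[
R=\sum_{1\le j<T-t}\rho^j\frac{z_{t+j}}{z_t}\le Z(\mu^e)=\kappa,
\]
with equality at $t=0$. By~\eqref{eq:loss}, no one-shot deviation from the passive plan is profitable, and agents are indifferent in period $0$. The one-trial strategy is therefore optimal.

For $z\in(0,1)$, the map $j\mapsto z^j$ is decreasing and convex. A first-order increase in $M$ thus lowers $\varphi$, and a mean-preserving spread raises it. This proves (i). Part (ii) holds because $z_t$ does not depend on $\rho$ or $T$. For (iii), $\varphi(z)=e^{-\lambda(1-z)}$. For $\mu>0$, $Z(\mu)$ is then continuous and strictly decreasing in $\lambda$, tends to $D$ as $\lambda\to0$, and is at most $De^{-\lambda\beta\mu}$.\qed

\subsection{Proof of Theorem~\ref{thm:unique}}

For small $\ve$ we have $Z(1)\le D\varphi(b)<\kappa<Z(0)$. An equilibrium with $x_t=0$ for all $t\ge1$ is a one-trial strategy on path. Lemma~\ref{lem:IC} gives $Z(\mu)\ge\kappa$ if $\mu>0$, and $Z(\mu)\le\kappa$ if $\mu<1$. Hence $\mu=\mu^e$.

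If the theorem fails, there is therefore a sequence of contact distributions with $\varphi(b)\to0$, and of equilibria with $x_s>0$ for some $s\ge1$. Take $s$ minimal. Since $M\to\infty$ in probability, $\varphi(z)\to0$ for every $z<1$. Pass to a subsequence along which $y_t\to\xi_t$ for each $t$, and $s$ is constant or tends to infinity. Write $\mu=x_0=y_0$.

\medskip\noindent\textbf{Step 1: the incentive in period $0$.}
If $\mu>0$, Lemma~\ref{lem:IC}(i) gives $\kappa\le D\varphi(1-\beta\mu)$. Hence $\mu\to0$, and playing safe in period $0$ is optimal. Its equilibrium continuation $\gamma$ satisfies $\BP_1^\gamma(a_t=0)\ge1-y_t-\mu$. Lemma~\ref{lem:IC}(ii) then yields $\sum_{t\ge1}\rho^t(1-\xi_t)\le\kappa<D$. So there is a first period $m\ge1$ with $\xi_m>0$, and
\begin{equation}\label{eq:lower}
\kappa\ge\sum_{t=1}^{m-1}\rho^t+\rho^m(1-\xi_m).
\end{equation}
For $t>m$ we have $y_t\ge1-\varphi(1-\beta y_m)\to1$. Thus $\varphi(1-\beta y_t)\to0$ uniformly over $t\ge m$.

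\medskip\noindent\textbf{Step 2: the incentive in period $s$.}
By minimality of $s$ and~\eqref{eq:LR}, all uninformed agents have $\Lambda_s\le1$. Some of them explore. An optimal plan explores after any observed success, so Lemma~\ref{lem:IC}(i) gives
\[
\kappa\le\sum_{1\le j<T-s}\rho^j\prod_{t=s}^{s+j-1}\varphi(1-\beta y_t)\le\sum_{1\le j\le m-s}\rho^j+o(1).
\]
Since $\kappa>0$, comparison with~\eqref{eq:lower} forces $s=1$, $m\ge2$, $\xi_m=1$, and $\varphi(1-\beta y_t)\to1$ for $1\le t<m$. The last limit also holds for $t=0$, since $\varphi(1-\beta y_0)\ge1-y_1\to1$.

\medskip\noindent\textbf{Step 3: the incentive in period $m$.}
By~\eqref{eq:change}, $x_t\le(1+\beta D)y_t$. The map $q\mapsto1-\varphi(1-q)$ is increasing, concave and zero at $0$. Step 2 therefore implies that, in both states, the probability of seeing any explorer before period $m$ tends to zero. So does the probability of exploring before $m$. Couple the two states using the same contact numbers and private randomization. The histories then agree up to period $m$ with probability tending to one, so $x_m-y_m\to0$ and $x_m\to1$.

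In the good state a success is observed in period $m$ with probability tending to one. Hence $R(\gamma)\to0$ uniformly over optimal continuations from period $m$. By Lemma~\ref{lem:IC}(i), every explorer in that period has $\Lambda_m\ge r-o(1)$. Thus $y_m\ge(r-o(1))x_m\to r>1$, a contradiction.\qed

\subsection{Proof of Proposition~\ref{prop:rate}}

Since $\kappa\le De^{-\lambda\beta\mu^e}$, we have $\mu^e\to0$. Put $w_t=-\log((1-\beta\mu^e)z_t)$. Then $w_0\sim\beta\mu^e$ and
\[
w_{t+1}=w_t+\lambda(1-e^{-w_t}).
\]
Consider a subsequence along which every $z_t$ converges. If $z_t$ has a limit below $1$, then $z_{t+1}\to0$. The equation $Z(\mu^e)=\kappa$ thus forces $z_t\to1$ for $t<m$ and $z_m\to\zeta$. Hence $w_{t+1}\sim\lambda w_t$ for $t<m$, and $\lambda^m\beta\mu^e\sim w_m\to\log(1/\zeta)$.\qed

\section{Proof of Results in Section~\ref{sec:surplus}}

\subsection{Proof of Theorem~\ref{thm:ceiling}}

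\noindent\textbf{The bound.}
Suppose $x_0>0$, and let $\gamma$ be the equilibrium continuation after a failure in period $0$. The full-information payoff is $1+D$. By~\eqref{eq:loss} and Lemma~\ref{lem:IC}(i),
\begin{equation}\label{eq:ceil}
u=1+D-r-bR(\gamma)-rL(\gamma)\le D-\beta\kappa-b\kappa=S,
\end{equation}
with equality if and only if $R(\gamma)=\kappa$ and $L(\gamma)=0$. The equilibrium of Theorem~\ref{thm:onetrial} meets both conditions.

If nobody ever explores, then $u=0<S$. If exploration starts in period $t\ge1$, nothing is learned before $t$. The same argument then gives $u\le\rho^t(D'-\kappa)$, where $D'=\sum_{1\le j<T-t}\rho^j$. For $\rho<1$ this is at most $\rho^tS<S$. For $\rho\ge1$ it is below $S$ because $\rho^tD'<D$ and $\rho^t\kappa\ge\kappa$.

\medskip\noindent\textbf{Necessity of $\pi\le\bar\pi$.}
Suppose $u=S$. Then $x_0>0$, and $\gamma$ in~\eqref{eq:ceil} is passive with $R(\gamma)=\kappa$. Let $\tilde z_t$ be the good-state probability of no conclusive social observation before period $t$. Then $\kappa=\sum_{t\ge1}\rho^t\tilde z_t$.

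Being passive from period $0$ yields $D-\kappa=u$, so it is optimal. Let $R_t$ be the value of $R$ for the passive plan in period $t$. By Lemma~\ref{lem:IC}(ii), $\Lambda(1+\beta R_t)\le r$ at every uninformed history without own trials. An own failure multiplies $\Lambda$ by $b$ and makes this inequality strict. By the one-shot deviation principle, the passive plan is optimal at every history, and a second uninformed trial is strictly suboptimal. In equilibrium, each agent therefore explores at most once while uninformed. This gives $1-h_t\ge b\tilde z_t$.

Let $q_t$ be the good-state probability that one period-$t$ contact is conclusive. Safe choices are never conclusive good news, because informed agents explore. If $x_t=0$, then $q_t=h_t$. If $x_t>0$, then $q_t=\beta y_t\le\beta$. In both cases $1-q_t\ge b\tilde z_t$, so
\[
\tilde z_{t+1}=\tilde z_t\,\varphi(1-q_t)\ge\tilde z_t\,\varphi(b\tilde z_t).
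\]
Comparison with~\eqref{eq:z} gives $\tilde z_t\ge z_t(1)$ for all $t$. Hence $\kappa\ge Z(1)$.\qed

\subsection{Two Bounds on the Speed of Learning}

From now on, contacts are Poisson. Put
\[
\Delta_t=y_t-x_t,\qquad \chi_t=\frac{\Delta_t^2}{x_t(1-x_t)}.
\]
Let $d_t$ be the total variation distance between the laws, in the two states, of an agent's history at the start of period $t$.

\begin{lemma}\label{lem:speed}
For any population strategy:
\begin{enumerate}[label=(\roman*)]
\item $|\Delta_t|\le d_t$, $d_0=0$, and $d_{t+1}\le(1+\lambda)(d_t+\beta y_t)$.
\item Let $s\le t$, suppose that $0<x_v<1$ for $s\le v<t$, and put $Q=\lambda\sum_{v=s}^{t-1}\chi_v$. Then
\[
|\Delta_t|\le d_s+(1+\lambda)\beta t+\sqrt{x_t(1-x_t)(e^Q-1)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only the recursion needs proof. Couple the histories optimally up to period $t$. The probability that they agree but the agent's own period-$t$ outcomes differ is at most $\beta y_t$. Each contact's payoff can be coupled to differ with probability at most $|\Delta_t|+\beta y_t$, and there are $\lambda$ contacts on average.

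(ii) Define a hybrid law as follows. The history before period $s$ has its bad-state law. In each period $v\ge s$, contacts explore with probability $y_v$, but all trials fail, including the agent's own. Up to period $t$, this law is within $d_s+(1+\lambda)\beta t$ of $\BP_1$ in total variation.

Its density $A$ with respect to $\BP_0$ is the likelihood ratio of the independent Poisson counts of exploring and safe contacts. The likelihood ratio of Poisson$(a')$ to Poisson$(a)$ has second moment $e^{(a'-a)^2/a}$ under the latter. So $\BE_0A=1$ and $\BE_0A^2=e^Q$. The hybrid probability of $a_t=1$ is $x_t+\mathrm{Cov}_0(A,a_t)$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The examples below specify $\beta\to0$ and $r\to1$. For any $\pi\in(0,1)$, they are realized by $\alpha=r\pi\beta/(1-\pi+r\pi b)$, which gives $g>0$ and, for small $\beta$, $\alpha\in(0,1)$. The letters $c$ and $C$ denote positive constants that may change from line to line.

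\subsection{Proof of Theorem~\ref{thm:collapse}}

Fix an integer $N\ge4$, and $\eta\in(0,1/4]$ with $(1-\eta)^{-1}<1+\ve$. Fix $w>0$, and let $p<1/2$ be the probability that a standard normal variable exceeds $w$. Let $k\to\infty$ and set
\[
\beta=k^{-N},\qquad r=b^k,\qquad \lambda=(1-\eta)k,\qquad \lambda'=k-w\sqrt k.
\]
Take arbitrary sequences of equilibria at $\lambda$ and at $\lambda'$.

Since $b^D\le1/(1+\beta D)$, Lemma~\ref{lem:IC}(iii) shows that an agent
\begin{equation}\label{eq:rule}
\text{explores if }\Lambda>b^k,\qquad\text{and plays safe if }\Lambda<b^{k+D}.
\end{equation}
So everyone explores in period $0$. An uninformed agent with $M_0$ contacts in that period has $\Lambda_1=b^{1+M_0}$. By~\eqref{eq:change}, $1-y_t\le r(1-x_t)$, and hence
\begin{equation}\label{eq:flow}
0\le\Delta_t\le y_t-rx_t\le\Delta_t+\beta k.
\end{equation}

\medskip\noindent\textbf{Step 1: connectivity $\lambda$.}
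Call a quantity \emph{negligible} if it is $O(e^{-ck})$. By~\eqref{eq:rule} and Poisson tail bounds, $1-x_1$ is negligible.

We show by induction that $x_t$ is negligible for each fixed $t\ge2$. In the bad state, outside an event of negligible probability, an agent has at most $2k$ contacts in each period before $t$. She sees only failures in periods $0$ and $1$, and at least $5k/4$ of them, because $2\lambda\ge3k/2$. She sees only safe choices in periods $2,\dots,t-1$. Then
\[
\Lambda_t\le b^{5k/4}\,x_1^{-2k}\prod_{v=2}^{t-1}(1-x_v)^{-2k}=b^{5k/4}\big(1+O(e^{-ck})\big)<b^{k+D},
\]
so she plays safe.

Let $E_t$ be the event that she sees an explorer in period $t\ge2$. Playing safe requires $\Lambda\le1$, so $\BP_1(E_t,\,a_{t+1}=0)\le\BP_0(E_t)\le\lambda x_t$. Therefore
\[
y_2\ge1-e^{-\lambda\beta},\qquad y_{t+1}\ge1-e^{-\lambda y_t}-\lambda x_t\quad(t\ge2).
\]
By induction, for periods $t<T$,
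\begin{equation}\label{eq:fast}
\Delta_t\ge c\beta k^{t-1}\quad\text{if }2\le t\le N+1,\qquad \Delta_t\to1\quad\text{for fixed }t\ge N+2.
\end{equation}

\medskip\noindent\textbf{Step 2: connectivity $\lambda'$.}
By~\eqref{eq:rule} and the central limit theorem, $x_1\to1-p$. Moreover, $\Delta_1=\BE_0[1-b^{1+M_0};a_1=0]\sim p\beta k$. Put $Q_t=\lambda'\sum_{v=1}^{t-1}\chi_v$. Then
\begin{equation}\label{eq:Q2}
Q_2\sim\frac{p}{1-p}\,\beta^2k^3,\qquad\text{so}\qquad \beta k=o\big(\sqrt{Q_t}\big)\quad\text{for }t\ge2.
\end{equation}
We claim that for periods $2\le t\le2N-2$ and large $k$,
\begin{equation}\label{eq:slow}
Q_t\le Cp\,\beta^2k^{t+1},\qquad \Delta_t\le\sqrt{Q_t},\qquad x_t\to\tfrac12,
\end{equation}
where $C$ does not depend on $p$ or $k$.

The first bound holds at $t=2$. Suppose it holds at $t$, and that~\eqref{eq:slow} holds in periods $2,\dots,t-1$. Then $Q_t\to0$, because $t+1<2N$. Lemma~\ref{lem:speed} with $s=1$ gives $\Delta_t\le O(\beta k)+(\frac12+o(1))\sqrt{Q_t}$. By~\eqref{eq:Q2}, the second bound follows.

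In the bad state,
\[
\log\Lambda_t=K\log b+\sum_{v=1}^{t-1}\left(F_v\log\frac{y_v}{x_v}+G_v\log\frac{1-y_v}{1-x_v}\right).
\]
Here $K$ counts all own and observed failures, so $\BE_0K=O(k)$. The variables $F_v$ and $G_v$ are independent and Poisson, with means $\lambda'x_v\to\infty$ and $\lambda'(1-x_v)\to\infty$. Each $x_v$ has a limit in $(0,1)$ and $\Delta_v\to0$. By Taylor expansion, the sum therefore has variance $(1+o(1))Q_t$ and mean $O(Q_t)$. The standardized counts converge jointly to independent normal variables, and $K\log b/\sqrt{Q_t}\to0$ in probability. Hence $\log\Lambda_t/\sqrt{Q_t}$ is asymptotically standard normal.

The logarithms of both thresholds in~\eqref{eq:rule} are $O(\beta k)=o(\sqrt{Q_t})$, so $x_t\to1/2$. Finally, $Q_{t+1}=Q_t+\lambda'\chi_t\le(1+5k)Q_t$ for large $k$. This completes the induction.

\medskip\noindent\textbf{Step 3: comparison.}
If $T<\infty$, take $N=T$. By~\eqref{eq:flow}, \eqref{eq:fast} and~\eqref{eq:slow}, for large $k$,
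\[
u\ge c\beta k^{T-2},\qquad u'\le C\sqrt p\,\beta k^{T/2},
\]
with $c$ and $C$ independent of $p$. Since $T/2\le T-2$, it suffices to choose $p$ small.

If $T=\infty$, the same bounds and $y_t-rx_t\le1$ give
\[
\liminf u\ge\frac{\rho^{N+2}}{1-\rho},\qquad \limsup u'\le\frac{\rho^{2N-1}}{1-\rho}.
\]
Choose $N$ with $\rho^{N-3}<\ve$. The sequences of equilibria were arbitrary, so in both cases $u'<\ve u$ holds for all pairs of equilibria once $k$ is large.\qed

\subsection{Proof of Theorem~\ref{thm:intermediate}(i)}

Let $\rho=9/4$, $\lambda\in[0.9,0.92]$, $\eta\in(0,0.1)$ and $r=b^{2+\eta}(1+\beta\rho)$, and let $\beta\to0$. Then $\kappa\to\kappa_0:=\frac14-\eta$, so the prior is intermediate. An agent sees a success with probability $O(\beta)$.

\medskip\noindent\textbf{Step 1: behavior common to all equilibria.}
An agent who sees no success and meets nobody in period $1$ has $\Lambda_2\le1<r$, and so plays safe in period $2$. Every optimal continuation from period $0$ thus has $R\ge\rho^2e^{-\lambda}-o(1)>\kappa$. By Lemma~\ref{lem:IC}(ii), everyone explores in period $0$.

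Say that an uninformed agent has \emph{type} $j$ if $\Lambda_1=b^j$. In the bad state, $j-1$ is Poisson$(\lambda)$. Types $j\ge3$ play safe in period $1$, since $b^3(1+\beta\rho)<r$. By~\eqref{eq:change},
\[
0\le\Delta_1=\BE_0[1-b^j;a_1=0]\le\beta(1+\lambda-x_1).
\]
Hence $\ell_1\le1$ and, if $x_1>0$, $\log f_1\le\beta\big((1+\lambda)/x_1-2\big)$.

Suppose playing safe is optimal for type $1$. Let $q$ be her good-state probability of then exploring in period $2$. Lemma~\ref{lem:IC}(ii) gives $b(1+\beta\rho(1-q))\le r$. So $\rho q\ge1+\eta-o(1)$, and $q>4/9$. There are two cases.
\begin{itemize}
\item If $x_1\le0.62$: she must see an explorer in period $1$, so $q\le1-e^{-0.92\times0.62}+o(1)<0.44$.
\item If $x_1>0.62$: then $\log f_1\le1.1\beta$ and $bf_1<r$. She needs a success or at least two contacts, so $q\le1-1.92e^{-0.92}+o(1)<0.24$.
\end{itemize}
Both are contradictions, so type $1$ explores.

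\medskip\noindent\textbf{Step 2: type $2$.}
Suppose type $2$ explores with probability $\nu$. Then $x_1=e^{-\lambda}(1+\lambda\nu)$ and $\Delta_1/\beta=1+\lambda-e^{-\lambda}(1+2\lambda\nu)+o(1)$. Uniformly in $\nu$,
\[
\frac{\log f_1}{\beta}=J(\lambda,\nu)+o(1),\qquad J(\lambda,\nu):=\frac{(1+\lambda)e^\lambda-2-3\lambda\nu}{1+\lambda\nu}.
\]
The function $(1+\lambda)e^\lambda-2-3\lambda$ is increasing on $[0.9,0.92]$, negative at $0.9$ and positive at $0.92$. Let $\lambda_*$ be its root.

For $\lambda<\lambda_*$, there is an equilibrium with $\nu=1$. Indeed, with $\nu=1$ we have $f_1<1$ and $\ell_1\le1$, so only the informed explore in period $2$. In period $1$ we then have $R=\rho-o(1)$ and $b^2(1+\beta R)>r$, so types $1$ and $2$ prefer to explore. Exploring in period $0$ is optimal as in Step 1.

For $\lambda>\lambda_*$, there is $J_0>0$ with $J(\lambda,\nu)\ge J_0$ for all $\nu$. A type-$2$ agent who explores and fails will explore again if, in period $1$, she observes at least $4/J_0$ failures and nothing else. Since $x_1\ge e^{-\lambda}$, this event has probability at least some $q_0>0$ that is independent of $\eta$ and of small $\beta$. If $\nu>0$, Lemma~\ref{lem:IC}(i) gives $\rho q_0\le\eta+o(1)$. So when $\eta<\rho q_0$ and $\beta$ is small, every equilibrium has $\nu=0$.

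\medskip\noindent\textbf{Step 3: surplus.}
By~\eqref{eq:change}, $y_t-rx_t=h_t+\BE_0[\Lambda_t-r;a_t=1]$. Here $h_1/\beta\to1+\lambda$ and $h_2/\beta\to(1+\lambda)(1+x_1)$. With $\Omega=\BE_0(\Lambda_2-r)^+/\beta$, we obtain
\[
\frac u\beta=-\kappa_0+(\rho+\rho^2)(1+\lambda)+\rho\,\BE_0[\rho-\kappa_0-j;a_1=1]+\rho^2(\lambda x_1+\Omega)+o(1).
\]
Since $\rho-\kappa_0=2+\eta$, this reads
\[
\frac u\beta=B(\lambda)+\rho^2\big(\nu\lambda^2e^{-\lambda}+\Omega\big)+O(\eta)+o(1),
\]
where $B$ is continuous and does not depend on $\nu$ or $\eta$.

In the equilibrium with $\lambda<\lambda_*$ and $\nu=1$, we have $\Omega=0$. When $\nu=0$, we have $\Lambda_2\le b^2f_1^F$ in the bad state, where $F$ is Poisson$(\lambda e^{-\lambda})$. By dominated convergence,
\[
\limsup_{\beta\to0}\Omega\le\BE\big(J(\lambda,0)F-\tfrac94\big)^++\eta.
\]
The expectation is continuous in $\lambda$. At $\lambda_*$ we have $J(\lambda_*,0)=3\lambda_*>9/4$, so it equals
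\[
3\lambda_*^2e^{-\lambda_*}-\tfrac94\big(1-\exp(-\lambda_*e^{-\lambda_*})\big).
\]
This is strictly less than $\lambda_*^2e^{-\lambda_*}$, because on $[0.9,0.92]$
\[
2\lambda^2e^{-\lambda}<0.68<\tfrac94\big(1-\exp(-\lambda e^{-\lambda})\big).
\]
(Both outer expressions increase on this interval, so it suffices to check the endpoints.) Now choose $\lambda<\lambda_*<\lambda'$ close to $\lambda_*$, then $\eta$ small, then $\beta$ small. The equilibrium with $\nu=1$ at $\lambda$ has higher surplus than every equilibrium at $\lambda'$.\qed

\subsection{Proof of Theorem~\ref{thm:intermediate}(ii)}

Here $D=3$. Let $r=b^{3/2}(1+3\beta)=1+\frac32\beta+O(\beta^2)$, and let $\beta\to0$. The prior is intermediate. By Lemma~\ref{lem:IC}(iii), an agent explores if $\Lambda>r$ and plays safe if $\Lambda<b^{3/2}$. We show that $\bar u(1/3)/\beta\to\infty$, whereas $\bar u(1/2)=O(\beta)$.

Call a sequence of paths \emph{quiet} if, for every fixed $t$ and $\ve'>0$, the bad-state probability that a period-$t$ contact carries a likelihood ratio above $1+\ve'\beta$ tends to zero.

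\medskip\noindent\textbf{Step 1: best responses to quiet paths.}
We claim that for small $\beta$, exploring is uniquely optimal in period $0$, and also in period $1$ when $\Lambda=b$. In these two cases $c_0:=\lim(r-\Lambda)/\beta$ equals $3/2$ and $5/2$, respectively.

Suppose instead that it is optimal to play safe and then follow $\gamma$. Let $W\in\{1,2,\dots,\infty\}$ be the delay until $\gamma$ first explores, and let $\Lambda'$ be the likelihood ratio at that time. Consider the following deviation. Explore now, and after a success explore forever. After a failure, follow $\gamma$, treating its first trial as a failure. If $\Lambda'\le\Lambda+\beta/20$, skip that trial and play safe instead.

Couple the outcome of the early trial with that of the first trial of $\gamma$. The two plans then agree after delay $W$. In the units of~\eqref{eq:loss}, the deviation gains
\[
\Lambda-r+\beta\Lambda\,\BE_1\Big[\sum_{1\le j<W}\rho^j\Big]+\BE_0\big[\rho^W(r-b\Lambda');\ W<\infty,\ \Lambda'\le\Lambda+\beta/20\big].
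\]
Over any fixed number of periods, the laws of social observations in the two states differ by $O(\beta)$, by Lemma~\ref{lem:speed}(i). Over the same periods, quietness implies that the likelihood ratio stays below $\Lambda+\beta/20$ with probability tending to one. Also, $\sum_{1\le j<W}\rho^j=3-4\rho^W$. The gain divided by $\beta$ is therefore at least
\[
-c_0+3-4\BE_0\rho^W+\big(c_0+1-\tfrac1{20}\big)\BE_0\rho^W-o(1)
\ge(3-c_0)(1-\rho)-\tfrac1{20}-o(1).
\]
This is positive, since $(3-c_0)(1-\rho)\ge1/8$. The claim follows.

Suppose everyone explores in period $0$, and the uninformed explore in period $1$ exactly when $\Lambda_1=b$. Then $x_1=e^{-\lambda}$ and $\Delta_1/\beta\to1+\lambda-e^{-\lambda}$, so
\begin{equation}\label{eq:sign}
(f_1-1)/\beta\to(1+\lambda)e^\lambda-2.
\end{equation}
This limit is negative at $\lambda=1/3$ and positive at $\lambda=1/2$. Agents with $\Lambda_1\le b^2$ play safe, so the claim shows that any quiet sequence of equilibria satisfies~\eqref{eq:sign}. Hence no sequence of equilibria at $\lambda=1/2$ is quiet.

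\medskip\noindent\textbf{Step 2: $\lambda=1/3$.}
Let the population behave as just described in periods $0$ and $1$, and passively afterwards. By~\eqref{eq:sign}, every observation possible in the bad state has likelihood ratio at most $1$. The paths are therefore quiet, and by Step 1 a best response agrees with this strategy in periods $0$ and $1$. Afterwards an uninformed agent has $\Lambda\le b^2$ and plays safe. So the strategy is an equilibrium.

For $t\ge2$ we have $x_t=0$ and $1-y_{t+1}=(1-y_t)e^{-y_t/3}$, with $y_2\ge\beta$. Thus $\liminf y_t/\beta\ge(4/3)^{t-2}$ for each $t\ge2$. The first two periods contribute $O(\beta)$ to surplus. Since $\rho=3/4$, Fatou's lemma gives $u/\beta\to\infty$.

\medskip\noindent\textbf{Step 3: at $\lambda=1/2$, failures are good news in some period.}
Suppose, for a contradiction, that $u/\beta\to\infty$ along a sequence of equilibria at $\lambda=1/2$. Put $J_t=(f_t-1)/\beta$, with $J_t=\infty$ if $x_t=0$. Pass to a subsequence along which every $x_t$ and $J_t$ converges in the extended reals. We claim that there is a period $s$ with
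\begin{equation}\label{eq:s}
\lim x_s>0\qquad\text{and}\qquad\lim J_s>0.
\end{equation}

Otherwise, failures satisfy the quietness condition in every period. Safe choices then satisfy it too, by induction on $t$. If $x_t\to1$, they are seen with vanishing probability. If not, recall that $\ell_t=\BE_0[\Lambda_t\mid a_t=0]$. On the conditioning event $\Lambda_t\le r=1+O(\beta)$. The induction hypothesis gives $\BP_0(\Lambda_t>1+\ve'\beta)\to0$ for each $\ve'>0$. So $\ell_t\le1+o(\beta)$. The sequence would thus be quiet, contrary to Step 1.

\medskip\noindent\textbf{Step 4: the uninformed keep using both arms.}
We show that, for small $\beta$ and with $c$ independent of $\beta$ and $t$,
\begin{equation}\label{eq:both}
\min\{x_t,1-x_t\}\ge c\,e^{-0.51t}\qquad\text{for }s<t\le\beta^{-1/2}.
\end{equation}

Let $s_0\le s$ be the first period with $\lim x_{s_0}>0$. Lemma~\ref{lem:speed}(i) gives $y_v\to0$ for $v<s_0$, and then $d_{s_0}=o(\beta)$. So $f_{s_0}=1-\beta+o(\beta)$. An agent who observes two failures in period $s_0$ and meets nobody else before period $t$ has $\Lambda_t<b^{3/2}$. Hence $1-x_t\ge ce^{-t/2}$.

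Next, take $v<t$ with $x_v>0$ and $J_v>0$, and put $j=\lceil4t/J_v\rceil$. An agent who observes $j$ failures in period $v$ and meets nobody else before period $t$ has
\[
\Lambda_t\ge b^tf_v^j\ge(1-\beta t)(1+4\beta t)>r.
\]
She explores, and since $j!\le j^j$,
\begin{equation}\label{eq:optimists}
x_t\ge e^{-t/2}\Big(\frac{x_v}{2j}\Big)^j.
\end{equation}
Taking $v=s$ and using~\eqref{eq:s} gives the crude bound $\log(1/x_t)\le Ct\log(t+1)$ for $s<t\le\beta^{-1/2}$. This proves~\eqref{eq:both} for $t$ below any fixed constant.

For larger $t$ we choose $v$ better. Let $H_v=\sum_{i<v}x_i$. By~\eqref{eq:change}, $y_i\ge b^{3/2}x_i$. Counting observed successes then gives $h_v\ge1-\exp(-\frac\beta2\sum_{i<v}y_i)\ge c\beta H_v$. Applying~\eqref{eq:change} again,
\[
J_v\ge cH_v/x_v-3.
\]
Let $m=\lfloor\sqrt t\rfloor$. If some $v\in(s,m]$ has $x_v\le m^{-1/2}$, choose that $v$, and note that $H_v\ge x_s\ge c$. Otherwise choose $v=m$, for which $H_v\ge(m-s-1)m^{-1/2}$. In either case $J_v\ge c\max\{t^{1/4},1/x_v\}$. Using the crude bound for $x_v$ in the last term below,
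\[
j\log\frac{2j}{x_v}\le\frac{4t}{J_v}\log(CtJ_v)+\log\frac{Ct}{x_v}=O(t^{3/4}\log t).
\]
Together with~\eqref{eq:optimists}, this proves~\eqref{eq:both}.

\medskip\noindent\textbf{Step 5: learning is slow.}
For $t>s$ put $Q_t=\frac12\sum_{v=s+1}^{t-1}\chi_v$. Since $d_{s+1}=O(\beta)$ and $e^{0.255}<1.3$, Lemma~\ref{lem:speed}(ii) and~\eqref{eq:both} give a constant $C_0$ with
\[
\sqrt{\chi_t}\le\sqrt{e^{Q_t}-1}+C_0\beta(1.3)^t\qquad\text{for }s<t\le\beta^{-1/2}.
\]
While $Q_t\le0.1$, we have $e^{Q_t}-1\le1.1Q_t$. The triangle inequality in the plane and $\sqrt{1.55}<1.25$ then give
\[
\sqrt{Q_{t+1}}=\sqrt{Q_t+\chi_t/2}\le1.25\sqrt{Q_t}+C_0\beta(1.3)^t.
\]
Starting from $Q_{s+1}=0$, induction yields $\sqrt{Q_t}\le20C_0\beta(1.3)^t$ as long as the right side is at most $\sqrt{0.1}$. Such periods satisfy $t=O(\log(1/\beta))\le\beta^{-1/2}$. For them,
\[
|\Delta_t|\le\sqrt{\chi_t}\le C\beta(1.3)^t.
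\]
After enlarging $C$, the bound $|\Delta_t|\le C\beta(1.3)^t$ also holds for later $t$, because $|\Delta_t|\le1$, and for $t\le s$, by Lemma~\ref{lem:speed}(i). Since $r>1$ and $1.3\rho<1$,
\[
u\le\sum_{t\ge0}\rho^t|\Delta_t|=O(\beta).
\]
This contradicts the assumption made in Step 3. Hence $\bar u(1/2)=O(\beta)$, and $\bar u(1/2)/\bar u(1/3)\to0$.\qed

\begin{thebibliography}{99}

\bibitem[Amador and Weill(2012)]{AW}
Amador, M. and P.-O. Weill (2012). Learning from private and public observations of others' actions. \emph{Journal of Economic Theory} 147, 910--940.

\bibitem[Banerjee and Fudenberg(2004)]{BF}
Banerjee, A. and D. Fudenberg (2004). Word-of-mouth learning. \emph{Games and Economic Behavior} 46, 1--22.

\bibitem[Board and Meyer-ter-Vehn(2024)]{BM}
Board, S. and M. Meyer-ter-Vehn (2024). Experimentation in networks. \emph{American Economic Review} 114, 2940--2980.

\bibitem[Bolton and Harris(1999)]{BH}
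Bolton, P. and C. Harris (1999). Strategic experimentation. \emph{Econometrica} 67, 349--374.

\bibitem[Frick and Ishii(2024)]{FI}
Frick, M. and Y. Ishii (2024). Innovation adoption by forward-looking social learners. \emph{Theoretical Economics} 19, 1505--1541.

\bibitem[Glicksberg(1952)]{Gli}
Glicksberg, I. L. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proceedings of the American Mathematical Society} 3, 170--174.

\bibitem[Huang et~al.(2024)]{HST}
Huang, W., P. Strack and O. Tamuz (2024). Learning in repeated interactions on networks. \emph{Econometrica} 92, 1--27.

\bibitem[Keller et~al.(2005)]{KRC}
Keller, G., S. Rady and M. Cripps (2005). Strategic experimentation with exponential bandits. \emph{Econometrica} 73, 39--68.

\bibitem[Manso and Pourbabaee(2026)]{MP}
Manso, G. and F. Pourbabaee (2026). The impact of connectivity on the production and diffusion of knowledge. arXiv:2202.00729, version of November 2026.

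\bibitem[Vives(1993)]{Viv}
Vives, X. (1993). How fast do rational agents learn? \emph{Review of Economic Studies} 60, 329--347.

\bibitem[Wolitzky(2018)]{Wol}
Wolitzky, A. (2018). Learning from others' outcomes. \emph{American Economic Review} 108, 2763--2801.

\bibitem[Wuggenig(2014)]{Wug}
Wuggenig, M. (2014). Learning faster or more precisely? Strategic experimentation in networks. SFB/TR 15 Discussion Paper 485.

\end{thebibliography}

\end{document}
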